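# Short proofs of #P-completeness and normal approximation for the descent polynomial of two decks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conger and Viswanath showed that computing the descent polynomial of a pair of decks is #P-complete with four card labels, and conjectured that two labels suffice. We give a single direct reduction, verified by counting runs of equal cards. It uses two labels, so it also proves their conjecture. We then give a short proof of a stronger form of the other theorem of their paper, the normal approximation for the number of descents.

## 1. Introduction

A *deck* is a word $D=D(1)\cdots D(n)$, whose letters are called *labels*. If $D_2$ is a rearrangement of $D_1$, put
$$\Pi=\{\pi\in S_n:\ D_2(\pi(i))=D_1(i)\text{ for all }i\}.$$
A *descent* of $\pi$ is an index $i$ with $\pi(i)>\pi(i+1)$. The *descent polynomial* of the pair is
$$\sum_{\pi\in\Pi}x^{\operatorname{des}(\pi)}=\sum_d c_dx^d .$$
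It determines the probability that a given number of riffle shuffles turns $D_1$ into $D_2$. The problem MIN CUTS asks, given $D_1,D_2,d$, whether some $\pi\in\Pi$ has at most $d$ descents.

Let $W=\operatorname{des}(\pi)$ for $\pi$ uniform in $\Pi$, with mean $\mu$ and variance $\sigma^2$. For $\sigma>0$ put
$$\kappa=\sup_x\left|\mathbb P\Big(\frac{W-\mu}{\sigma}\le x\Big)-\Phi(x)\right|,$$
where $\Phi$ is the standard normal distribution function.

### Previous results

Conger and Viswanath [5] give two theorems.

* **Hardness** (Theorem 4.1 and the paragraph after it). MIN CUTS is NP-complete, and computing the descent polynomial is #P-complete, even with four labels. They conjecture #P-completeness with two labels.
* **Normal approximation** (Theorem 6.5). If all labels occur equally often and $\sigma>7^{2/3}(6\mu)^{1/3}$, then
$$\kappa\le C\left(\frac1\sigma+\frac{\mu}{\sigma^3}+\frac{\mu}{\sigma^4}+\frac{\sqrt n}{\sigma^2}\right).$$

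Hardness is the main result, and is the one quoted in later work on shuffling [1, 4]. The related problem of deciding whether a word is an interleaving of several given words was proved NP-complete earlier by Mansfield [11] and by Warmuth and Haussler [13]. The central limit theorems in [6, 8] concern a different model, a uniformly random arrangement of a multiset.

I know of no later simplification or strengthening of either theorem. I have not been able to consult Conger's doctoral thesis.

### What is new

**Theorem 1.** *MIN CUTS is NP-complete, and the function $(D_1,D_2,d)\mapsto c_d$ is #P-complete. Both statements hold even if there are only two labels and $D_1$ has no three consecutive equal cards.*

**Theorem 2.** *There is an absolute constant $C$ such that $\kappa\le C\mu/\sigma^3$ for every pair of decks with $\sigma>0$.*

Each contains the corresponding theorem of [5]. As in [12], #P-hardness refers to polynomial-time Turing reductions.

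The hardness proof in [5] has several stages. It reduces three-dimensional matching to the interleaving problem over an unbounded alphabet. It then encodes the alphabet by bracketed strings, using an induction on matching brackets. Next it removes one label, a step left to the reader, and reduces interleaving to MIN CUTS. The counting version is said to follow "with slight modifications".

Our proof has no intermediate problem, no alphabet reduction and no induction. One identity, Proposition 3, gives both the decision and the counting statements. We keep two ideas from [5]: the target deck lists a solution followed by the leftovers, and its final run forces the cuts. The new point is that counting runs does all the remaining work.

The proof of normal approximation in [5] uses a size-biased coupling, a case analysis of covariances, and a theorem of Goldstein from Stein's method. We use one short induction followed by Esseen's smoothing inequality.

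## 2. Proof of Theorem 1

### The source problems

Let $S_1,\dots,S_t$ be nonempty subsets of $[m]=\{1,\dots,m\}$, each of size $m/k$, where $2\le k\le t$. An *exact cover* is a choice of $k$ of these sets that are pairwise disjoint. They then partition $[m]$. We use two classical facts.

* Deciding whether an exact cover exists is NP-hard. The case $m=3k$ contains three-dimensional matching (Karp [9]).
* Counting exact covers is #P-hard. For a $k\times k$ zero-one matrix $M$, take $m=2k$ and the sets $\{a,k+b\}$ with $M_{ab}=1$. The number of exact covers is the permanent of $M$, which is #P-hard to compute (Valiant [12]).

The excluded instances, with $k<2$ or $t<k$, are trivial.

### Runs

A *run* of a word is a maximal segment of equal letters. An *embedding* of a word $u$ in a word $v$ is an increasing, label-preserving map from the positions of $u$ to those of $v$. Whenever the letter of $u$ changes, an embedding must move to a later run of $v$. This gives:

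> **(R)** If $u$ embeds in $v$, then $u$ has at most as many runs as $v$. If they have equally many, every embedding sends the $r$th run of $u$ into the $r$th run of $v$, for all $r$.

### The decks

Let $T_1,\dots,T_N$ be the list $S_1,[m],S_2,[m],\dots,S_t,[m]$, and put $p=N-k$. Since $k\ge2$ and $[m]$ meets every set in the list, $k$ pairwise disjoint members of the list cannot include a copy of $[m]$. So such choices are precisely the original exact covers. We record an exact cover by its index set $J\subset[N]$. This set contains neither $N$ nor two consecutive integers.

For $q\ge1$ and $x\in\mathbb Z_{\ge0}^m$, define the binary word
$$w(q;x)=0^{q+x_1}1^{q}\;0^{q+x_2}1^{q}\cdots0^{q+x_{m-1}}1^{q}\;0^{q+x_m}1^{2q}.$$
It has $2m$ runs, whose lengths are linear in $(q,x)$. Let $\chi_j$ be the indicator vector of $T_j$, and let $\mathbf 1=(1,\dots,1)$. Put
$$B_j=w(1;\chi_j),\qquad U=w(k;\mathbf 1),\qquad V=w\Big(p;\ \sum_{j=1}^N\chi_j-\mathbf 1\Big),$$
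$$D_1=B_1B_2\cdots B_N,\qquad D_2=UV.$$
We call the $B_j$ *blocks*. Linearity shows that $D_2$ is a rearrangement of $D_1$. It also gives:

> **(L)** If $J$ is an exact cover, then the lengths of the $r$th runs of the blocks $B_j$ with $j\in J$ add up to the length of the $r$th run of $U$. The same holds for the remaining blocks and $V$.

Finally, put
$$K=\prod_{R\text{ a run of }D_2}|R|!\ \Big/\prod_{R\text{ a run of }D_1}|R|!\,.$$

**Proposition 3.** *We have $c_d=0$ for $d<p-1$, and*
$$c_{p-1}=K\cdot(\text{number of exact covers}).$$

*Proof.* Say that $\pi\in\Pi$ *realizes* an exact cover $J$ if it embeds $B_j$ in $U$ for $j\in J$, and in $V$ for $j\notin J$. A permutation realizes at most one cover, so it suffices to prove the following two claims.

**(a) If $\pi$ has at most $p-1$ descents, then it realizes an exact cover.**

Cut $D_1$ at the descents of $\pi$. This gives at most $p$ pieces, and $\pi$ embeds each piece in $D_2$.

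The last run of $D_2$ is $1^{2p}$. The cards that a piece sends to this run form a suffix of the piece. There are at most two of them, because $D_1$ does not contain $111$. Hence there are exactly $p$ pieces, and each ends in $11$. Since $11$ occurs only at the end of a block, every piece consists of whole blocks.

A block has $2m$ runs and $D_2$ has $4m$. By (R), each piece therefore has one or two blocks. There are $p+k$ blocks, so exactly $k$ pieces have two. Let $J$ index the first blocks of these $k$ pieces. By (R), applied to these pieces, each $B_j$ with $j\in J$ goes run by run into $U$. Looking at the $i$th run of zeros of $U$, we get
$$\sum_{j\in J}\big(1+\chi_j(i)\big)\le k+1\qquad\text{for every }i\in[m].$$
Thus the sets $T_j$ with $j\in J$ are pairwise disjoint, and $J$ is an exact cover. By (L), their blocks fill $U$, so all the other blocks go into $V$.

**(b) Each exact cover $J$ is realized by exactly $K$ permutations, each with $p-1$ descents.**

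By (R) and (L), realizing $J$ amounts to sharing out the positions of each run of $U$ among the corresponding runs of the blocks indexed by $J$, and doing the same for $V$ and the other blocks. Each run of $D_2$ contributes a multinomial coefficient, and the product of these is $K$.

Such a permutation has no descent inside a block. If $j\in J$, then $B_j$ goes into $U$ and $B_{j+1}$ into $V$, so there is no descent after $B_j$. If $j\notin J$ and $j<N$, then the last card of $B_j$ goes into the last run of $D_2$. The next card is a $0$ and goes earlier, so there is a descent. As $N\notin J$, the total is $N-k-1=p-1$. ∎

*Proof of Theorem 1.* Membership in NP and in #P is clear, with $\pi$ as the witness. The decks above have at most $2t(3m+1)$ cards, and every run of $D_1$ has length at most two. The decks and the positive rational number $K$ can be computed in polynomial time. By Proposition 3, an exact cover exists if and only if $(D_1,D_2,p-1)$ is a yes-instance of MIN CUTS, and the number of exact covers is $c_{p-1}/K$. ∎

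**Example.** Take $m=k=t=2$, $S_1=\{1\}$ and $S_2=\{2\}$. Then $p=2$ and
$$D_1=001011\ \ 0010011\ \ 010011\ \ 0010011,\qquad D_2=000110001111\ \ 00001100001111 .$$
The only exact cover is $J=\{1,3\}$, so $c_0=0$ and $c_1=K=46656$.

**Remark (riffle shuffles).** Bayer and Diaconis [3] showed that $\ell$ riffle shuffles, in the Gilbert–Shannon–Reeds model, produce a given permutation with $d$ descents with probability $a^{-n}\binom{a+n-d-1}{n}$, where $a=2^\ell$. Proposition 3 and its proof are unchanged if further copies of $[m]$ are appended to the list. So, at most doubling $p$, we may arrange that $p=2^\ell$. The probability that $\ell$ shuffles turn $D_1$ into $D_2$ is then exactly $c_{p-1}/p^n$. Hence, for two-label decks with $\ell$ part of the input, this probability is #P-hard to compute, and it is NP-hard to decide whether it is positive.

## 3. Proof of Theorem 2

We show that $\mathbb E e^{zW}$ has no zeros in a fixed disc, and that its logarithmic derivative there is at most $4\mu$ in modulus. The idea of proving zero-freeness by fixing values one at a time and exchanging two of them comes from Barvinok and Soberón [2]. We use none of their results. Deducing normal approximation from a zero-free disc is a standard technique; see, for example, [10].

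A *cylinder* is a nonempty subset of $\Pi$ defined by prescribing some of the values $\pi(i)$. A *child* of a cylinder $Q$ is a nonempty set of the form $Q\cap\{\pi(i)=x\}$. Revealing one value $\pi(i)$, or one preimage $\pi^{-1}(x)$, partitions a cylinder into children (possibly just one).

Put $\delta=1/300$, fix a complex number $z$ with $|z|<\delta$, and write
$$A(Q)=\mathbb E\big[e^{zW}\mid Q\big].$$

**Lemma 4.** *If $Q'$ is a child of $Q$, then $|A(Q')|\le2|A(Q)|$.*

*Proof.* We use induction on $|Q|$. Write $Q'=Q\cap\{\pi(i)=x\}$. We may assume $Q'\ne Q$. For each value $y$ that $\pi(i)$ takes on $Q$, put $Q_y=Q\cap\{\pi(i)=y\}$.

Fix such a $y\ne x$. The positions $x$ and $y$ carry the same label in $D_2$, and neither is among the values prescribed in $Q$. So exchanging the values $x$ and $y$ is a bijection $\pi\mapsto\pi^*$ from $Q'$ to $Q_y$. It changes $\pi$ only at $i$ and at $j=\pi^{-1}(y)$. Hence
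$$\Delta=\operatorname{des}(\pi^*)-\operatorname{des}(\pi)$$
satisfies $|\Delta|\le4$. On $Q'$ it is determined by the five quantities $j$, $\pi(i\pm1)$ and $\pi(j\pm1)$, where indices outside $[n]$ are omitted.

Reveal these quantities in turn. This partitions $Q'$ into cylinders $E$, on each of which $\Delta$ has a constant value $\Delta_E$. Each $E$ is reached from $Q'$ by passing to a child at most five times. All the cylinders involved are smaller than $Q$, so $|A(E)|\le32|A(Q')|$ by induction. Therefore
$$
\begin{aligned}
|A(Q_y)-A(Q')|&=\Big|\sum_E\mathbb P(E\mid Q')\,\big(e^{z\Delta_E}-1\big)A(E)\Big|\\
&\le32\big(e^{4\delta}-1\big)|A(Q')|\ \le\ \tfrac12|A(Q')|.
\end{aligned}
$$
The same bound is trivial for $y=x$. Since $A(Q)$ is an average of the numbers $A(Q_y)$, we get $|A(Q)-A(Q')|\le\frac12|A(Q')|$. Thus $|A(Q)|\ge\frac12|A(Q')|$. ∎

*Proof of Theorem 2.* Let $F(z)=\mathbb Ee^{zW}=A(\Pi)$. A singleton $\{\pi\}$ is reached from $\Pi$ by passing to a child $n$ times, and $A(\{\pi\})\neq0$. By Lemma 4, $F$ has no zeros in $|z|<\delta$.

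The event $G_i=\{\pi(i)>\pi(i+1)\}$ is a disjoint union of cylinders reached from $\Pi$ in two steps. So Lemma 4 also gives
$$|F'(z)|\le\sum_i\big|\mathbb E[\mathbf 1_{G_i}e^{zW}]\big|\le4|F(z)|\sum_i\mathbb P(G_i)=4\mu\,|F(z)|.$$
Thus $L=\log F$, with $L(0)=0$, is analytic in $|z|<\delta$ and satisfies $|L'|\le4\mu$ there. Cauchy's estimates for $L'$ give
$$\sigma^2=L''(0)\le\frac{4\mu}{\delta},\qquad |L'''(z)|\le\frac{32\mu}{\delta^2}\quad\text{for }|z|\le\frac\delta2 .$$

Put $T=\delta^2\sigma^3/(32\mu)$. The first estimate gives $T/\sigma\le\delta/8$. Let $\varphi$ be the characteristic function of $(W-\mu)/\sigma$. For real $u$ with $|u|\le T$, Taylor's theorem gives
$$\varphi(u)=\exp\!\big(L(\mathrm iu/\sigma)-\mathrm iu\mu/\sigma\big)=e^{-u^2/2+\rho},\qquad|\rho|\le\frac{|u|^3}{6T}\le\frac{u^2}{6}.$$
Since $|e^\rho-1|\le|\rho|e^{|\rho|}$, it follows that
$$\big|\varphi(u)-e^{-u^2/2}\big|\le\frac{|u|^3}{6T}\,e^{-u^2/3}.$$

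Esseen's smoothing inequality [7, §XVI.3], with its constants rounded up, states that for every $T>0$,
$$\kappa\le\int_{-T}^{T}\frac{|\varphi(u)-e^{-u^2/2}|}{|u|}\,du+\frac4T .$$
As $\int_{\mathbb R}u^2e^{-u^2/3}\,du<6$, we conclude that
$$\kappa\le\frac5T=\frac{160}{\delta^2}\cdot\frac{\mu}{\sigma^3}.\qquad∎$$

## References

1. M. Balázs and D. Z. Szabó, Comparing dealing methods with repeating cards, *ALEA Lat. Am. J. Probab. Math. Stat.* 11 (2014), 615–630.
2. A. Barvinok and P. Soberón, Computing the partition function for graph homomorphisms with multiplicities, *J. Combin. Theory Ser. A* 137 (2016), 1–26; arXiv:1410.1842.
3. D. Bayer and P. Diaconis, Trailing the dovetail shuffle to its lair, *Ann. Appl. Probab.* 2 (1992), 294–313.
4. M. Conger and J. Howald, A better way to deal the cards, *Amer. Math. Monthly* 117 (2010), 686–700; arXiv:0901.1324.
5. M. Conger and D. Viswanath, Shuffling cards for blackjack, bridge, and other card games, arXiv:math/0606031 (2006).
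6. M. Conger and D. Viswanath, Normal approximations for descents and inversions of permutations of multisets, *J. Theoret. Probab.* 20 (2007), 309–325.
7. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
8. V. Féray, Central limit theorems for patterns in multiset permutations and set partitions, arXiv:1811.03923 (2018).
9. R. M. Karp, Reducibility among combinatorial problems, in *Complexity of Computer Computations*, Plenum, 1972, 85–103.
10. J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, Central limit theorems, Lee–Yang zeros, and graph-counting polynomials, *J. Combin. Theory Ser. A* 141 (2016), 147–183.
11. A. Mansfield, On the computational complexity of a merge recognition problem, *Discrete Appl. Math.* 5 (1983), 119–122.
12. L. G. Valiant, The complexity of computing the permanent, *Theoret. Comput. Sci.* 8 (1979), 189–201.
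13. M. K. Warmuth and D. Haussler, On the complexity of iterated shuffle, *J. Comput. System Sci.* 28 (1984), 345–358.
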